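# A short proof of the Nassar–Yuster theorem on cliques in feedback arc sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nassar and Yuster proved that, with high probability, every feedback arc set of a random $k$-partite tournament whose smallest part has size $n$ contains $n-k+1$ disjoint $k$-cliques, and that this is tight. We give a short, self-contained proof consisting of two union bounds and a greedy argument. The same proof allows $k$ to grow logarithmically with $n$, which is the best possible order of growth.

## 1. Introduction

A *$k$-partite tournament* is an orientation of a complete $k$-partite graph. It is *random* if the edges are oriented independently and uniformly. A *feedback arc set* of a digraph $T$ is a set $F$ of arcs such that $T-F$ has no directed cycle. Let $f_k(T)$ be the largest integer $f$ such that every feedback arc set of $T$ contains $f$ vertex-disjoint transitively oriented $k$-cliques.

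**Theorem.** *Let $n$ be sufficiently large and let $2\le k\le \frac14\log_2 n$. Let $T$ be a random $k$-partite tournament whose smallest part has size $n$, the other part sizes being arbitrary. Then, with probability at least $1-\exp(-n^{1/3})$,*
$$f_k(T)=n-k+1 .$$

In particular, for fixed $k$, a random orientation $T$ of the $k$-partite Turán graph on $N$ vertices has $f_k(T)=\lfloor N/k\rfloor-k+1$ with probability tending to $1$.

### Previous work

For fixed $k$, and with probability $1-o(1)$, this is the main theorem of Nassar and Yuster [4]. Theirs is the only proof I know of in the literature. It establishes four pseudorandom properties using the Chernoff and Janson inequalities, and builds a random absorber with $k-2$ layers using Azuma's inequality. It then applies Hall's theorem $k-1$ times, pruning edges so that the partial cliques remain extendable.

For fixed $k$, the main step can also be obtained from general embedding theorems. One is the blow-up lemma of Komlós, Sárközy and Szemerédi [2]. Another is a recent theorem of He, Nie and Yang [1, Theorem 1.3(2)], a partite version of a result of Nenadov and Pehova [5]. It gives a perfect packing of $k$-cliques in any large balanced $k$-partite graph with linear minimum degree between every two parts, provided that any $k$ sets of a suitably small linear size, one from each part, span a $k$-clique. Its proof builds an absorbing set from a random reservoir and Montgomery's robustly matchable bipartite graphs [3]. Both routes leave the difficulty inside the quoted theorem.

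### What is new

The main contribution is the proof. It uses no concentration inequality, matching theorem or regularity, and it sets aside no absorbing structure in advance. It treats all $k\ge2$ at once and relies on no external result. The logarithmic range of $k$, which goes beyond [4], requires no extra work.

The idea is that *every* almost perfect clique packing can already absorb all but a few exceptional vertices. We therefore take a greedy packing first, cover its exceptional vertices directly, and swap in all the remaining vertices. This works because the required pseudorandomness holds for very small sets: to verify it, one only needs a union bound over the orders of the few vertices involved, not over the orders of the whole tournament.

Several ingredients come from [4] and are reproved here: the upper bound, the passage to vertex orders, and the observation that each part has at most $k-1$ vertices of low degree. Our "joined" condition is a small-scale variant of Property 1 of [4]. The swap in Step 3 below is a standard device of the absorbing method [6]; see, for example, [5].

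## 2. A greedy packing lemma

We regard cliques as nonempty vertex sets. A vertex *extends* a clique if it is adjacent to all vertices of that clique. A $k$-partite graph with parts $V_1,\dots,V_k$ is **$t$-joined** if the following holds for every $i$:

> Given any $t$ vertices of $V_i$ and any $t$ disjoint cliques avoiding $V_i$, one of the vertices extends one of the cliques.

This property is preserved when vertices are deleted.

**Lemma 1.** *Let $k\ge2$ and $t\ge1$. Let $G$ be a $t$-joined $k$-partite graph whose parts $V_1,\dots,V_k$ all have size $m\ge 4k^4t^3$. Suppose that every vertex has at least $2k^2t$ neighbours in each part other than its own. Then $G$ contains $m$ disjoint $k$-cliques.*

**Proof.** We start with an observation.

> $(\ast)$ If $S_1,\dots,S_r$ are subsets of $r$ different parts, each of size at least $s$, then their union contains at least $s-(r-1)t$ disjoint $r$-cliques. In particular, it contains an $r$-clique if $s\ge kt$.

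This is trivial for $r=1$. For $r>1$, take by induction at least $s-(r-2)t$ disjoint $(r-1)$-cliques in $S_1\cup\dots\cup S_{r-1}$. Extend them one at a time by distinct vertices of $S_r$ for as long as possible. Since $G$ is $t$-joined, we stop only when fewer than $t$ of these cliques, or fewer than $t$ vertices of $S_r$, remain unused. In either case at least $s-(r-1)t$ cliques have been extended, proving $(\ast)$.

*Step 1: take an almost perfect packing.* By $(\ast)$ there is a family $\mathcal M$ of at least $m-(k-1)t$ disjoint $k$-cliques. Say that $v\in V_i$ *fits* $K\in\mathcal M$ if $v$ extends $K\setminus V_i$, so that $v$ can replace the vertex of $K$ in $V_i$. Call a vertex *bad* if it fits fewer than $3k^4t^2$ members of $\mathcal M$.

Each part contains fewer than $t$ bad vertices. Indeed, given $t$ bad vertices of $V_i$, the number of $K\in\mathcal M$ that none of them fits is at least
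$$m-(k-1)t-3k^4t^3\ \ge\ t .$$
These vertices and the corresponding cliques $K\setminus V_i$ contradict the assumption that $G$ is $t$-joined.

*Step 2: cover the bad vertices.* Ignoring $\mathcal M$ for the moment, we greedily build a family $\mathcal C$ of disjoint $k$-cliques covering all bad vertices. Each new clique will cover a new bad vertex, so $\mathcal C$ always has at most $kt$ members and covers at most $k^2t$ vertices.

Suppose that a bad vertex $v$ is not yet covered by $\mathcal C$. In each other part, $v$ has at least $2k^2t-k^2t\ge kt$ neighbours not covered by $\mathcal C$. By $(\ast)$ these neighbours contain a $(k-1)$-clique $Q$, and we add $Q\cup\{v\}$ to $\mathcal C$.

When $\mathcal C$ is complete, discard from $\mathcal M$ the at most $k^2t$ cliques that meet a member of $\mathcal C$. The remaining family $\mathcal M'$ has at least $m-2k^2t$ members. Let $U$ be the set of vertices not covered by the disjoint cliques of $\mathcal C\cup\mathcal M'$. Then $U$ has equally many vertices in each part, $|U|\le 2k^3t$, and no vertex of $U$ is bad.

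*Step 3: swap in the remaining vertices.* Each $v\in U$ fits at least
$$3k^4t^2-k^2t\ \ge\ 2k^4t^2\ \ge\ kt\,|U|$$
members of $\mathcal M'$. So we can greedily assign to each $v\in U$ a set of $kt$ members of $\mathcal M'$ that it fits, with no clique assigned twice. Let $S_v$ be the set of the $kt$ vertices of these cliques that lie in the same part as $v$.

Split $U$ into sets $\{v_1,\dots,v_k\}$ with $v_i\in V_i$. For each such set, $(\ast)$ gives a clique $\{x_1,\dots,x_k\}$ with $x_i\in S_{v_i}$. For every $i$, replace $x_i$ by $v_i$ in the member of $\mathcal M'$ containing $x_i$. Then add $\{x_1,\dots,x_k\}$ as a new clique.

No member of $\mathcal M'$ is changed twice, so all of them remain cliques. Together with $\mathcal C$ and the new cliques, they cover every vertex of $G$ exactly once. ∎

## 3. Two union bounds

Given a linear order $<$ on the vertices of a $k$-partite tournament, call an arc $u\to v$ *backward* if $v<u$. Let $G_<$ be the undirected $k$-partite graph formed by the backward arcs. From now on, $n$ is large and
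$$2\le k\le\tfrac14\log_2 n,\qquad t=\lceil n^{0.3}\rceil,\qquad d=3k^2t .$$
All asymptotic estimates are uniform in $k$.

**Lemma 2.** *Let $T$ be a random $k$-partite tournament with parts $V_1,\dots,V_k$, all of size $n$. With probability at least $1-\exp(-n^{1/3})$, both of the following hold.*

**(a)** *For every linear order $<$ on $V(T)$, the graph $G_<$ is $t$-joined.*

**(b)** *For all $i\ne j$ and all distinct $u,v\in V_i$, at least $2d$ vertices $w\in V_j$ satisfy $u\to w\to v$.*

**Proof.** Put $N=kn$. If (a) fails, then there are

- distinct vertices $x_1,\dots,x_t$ in one part,
- disjoint nonempty sets $Q_1,\dots,Q_t$ avoiding that part, each of size at most $k-1$, and
- a linear order on the at most $kt$ vertices involved,

such that for each of the $t^2$ pairs $(x_p,Q_q)$, some arc between $x_p$ and $Q_q$ is not backward.

There are at most $N^t\cdot N^{(k-1)t}\cdot N^{kt}=N^{2kt}$ choices of these data. Fix one. The $t^2$ pairs involve disjoint sets of edges, so the corresponding events are independent. Each has probability $1-2^{-|Q_q|}\le 1-2^{1-k}$. Hence (a) fails with probability at most
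$$N^{2kt}\,(1-2^{1-k})^{t^2}\ \le\ \exp\!\big(-2t\,(2^{-k}t-k\ln N)\big)\ \le\ \exp(-n^{0.35}),$$
because $2^{-k}t\ge n^{0.05}$ and $k\ln N=O(\log^2 n)$.

For (b), there are at most $N\cdot n\cdot k=N^2$ choices of $(u,v,j)$. For each choice, the $n$ events "$u\to w\to v$", for $w\in V_j$, are independent and have probability $1/4$. If fewer than $2d$ of them occur, then some $n-2d$ of them all fail. Hence (b) fails with probability at most
$$N^2\binom{n}{2d}\Big(\frac34\Big)^{n-2d}=e^{-\Omega(n)},$$
because $d\log n=o(n)$. For large $n$ the two bounds sum to at most $\exp(-n^{1/3})$. ∎

## 4. Proof of the theorem

**Upper bound.** Let the parts of $T$ be $V_1,\dots,V_k$, with $|V_k|=n$, and choose distinct $u_1,\dots,u_{k-1}\in V_k$. Let $F$ consist of all arcs except those between $u_i$ and $V_i$, for $1\le i<k$. The underlying graph of $T-F$ is a forest of stars, so $F$ is a feedback arc set. A $k$-clique of $F$ meets every part, so it contains none of the $u_i$ and must use one of the other $n-k+1$ vertices of $V_k$. Thus $f_k(T)\le n-k+1$ for every orientation.

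**Lower bound.** A feedback arc set of $T$ restricts to a feedback arc set of any induced subdigraph. By fixing $n$ vertices of each part in advance, we may therefore assume that all parts have size $n$. It suffices to show that $f_k(T)\ge n-k+1$ whenever (a) and (b) of Lemma 2 hold.

Let $F$ be any feedback arc set. Since $T-F$ is acyclic, there is a linear order $<$ in which no arc of $T-F$ is backward. So $F$ contains all backward arcs. Any clique of backward arcs is transitively oriented, so it is enough to find $n-k+1$ disjoint $k$-cliques in $G_<$.

Let $i\neq j$, and let $v<u$ be two vertices of $V_i$. Every path $u\to w\to v$ contains a backward arc. By (b), the numbers of $G_<$-neighbours of $u$ and of $v$ in $V_j$ therefore sum to at least $2d$. It follows that at most one vertex of $V_i$ has fewer than $d$ neighbours in $V_j$.

Thus each part has at most $k-1$ vertices with fewer than $d$ neighbours in some other part. Delete exactly $k-1$ vertices from each part of $G_<$, including all such vertices. The remaining graph is $t$-joined by (a). Each of its vertices has at least $d-(k-1)\ge 2k^2t$ neighbours in every other part. Its parts have size $n-k+1$, which is at least $4k^4t^3=O(n^{0.9}\log^4 n)$ for large $n$. By Lemma 1 it contains $n-k+1$ disjoint $k$-cliques. ∎

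**Remark.** The range of $k$ is best possible up to a constant factor. Suppose that all parts have size $n$ and that $2\log_2n+2\le k\le n$. The backward arcs of any fixed order form a feedback arc set, and the expected number of $k$-cliques in it is
$$n^k\,2^{-\binom k2}\le 2^{-k/2}=o(1).$$
So in this range $f_k(T)=0<n-k+1$ with probability $1-o(1)$.
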